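\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Irreducibility of $E_n$]{Irreducibility of Cauchy--Mirimanoff polynomials of index divisible by $2$, $3$ or $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cauchy--Mirimanoff polynomial $E_n$ is what remains of $(X+1)^n-X^n-1$ after its trivial factors are removed.
It is conjectured to be irreducible over $\Q$, a problem that goes back to Mirimanoff in 1903.
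We prove the conjecture for all even $n$ and for all $n$ divisible by $3$ or $5$.
For every composite $n$ with least prime divisor $p$, we also show that $E_n$ has an irreducible factor of degree at least $n/p$.
The case of prime $n$ remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: intro}

The subject of this paper is a classical irreducibility problem that arose from the study of the Fermat equation.

For an integer $n\geq 2$, consider the polynomial $P_n(X)=(X+1)^n-X^n-1$.
There is a unique way to write
\begin{equation}\label{eq: abk}
    n=3a+2b+6k,\qquad a\in\{0,1\},\quad b\in\{0,1,2\},\quad k\geq 0.
\end{equation}
The \textit{Cauchy--Mirimanoff polynomial} $E_n\in\Z[X]$ is defined by
\[
    P_n(X)=
    \begin{cases}
        X\,E_n(X) & \text{if $n$ is even},\\
        X(X+1)(X^2+X+1)^b\,E_n(X) & \text{if $n$ is odd}.
    \end{cases}
\]
The trivial factors for odd $n$ were found by Cauchy and Liouville \cite{CL39}.
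The leading coefficient of $E_n$ is $n$. Its degree is $n-2$ for even $n$ and $6k$ for odd $n$, so it is constant exactly when $n=2,3,5,7$.
The roots of $E_n$ are the nontrivial points at which the Fermat curve of degree $n$ meets the line $x+y=z$.

Mirimanoff \cite{Mir03} conjectured that $E_n$ is irreducible when $n\geq 11$ is prime.
The same is now expected for every index; see \cite{Hel97,Nan12}.

\begin{conj}[The irreducibility conjecture]\label{conj: main}
    For every $n\geq 2$ other than $2,3,5,7$, the polynomial $E_n$ is irreducible over $\Q$.
\end{conj}

Beukers \cite{Beu97} proved that these polynomials are pairwise coprime.
Helou \cite{Hel97} showed that for odd $n\geq 9$ the polynomial $E_n$ is reducible modulo every prime, so irreducibility cannot be read off from a single reduction.
Tzermias \cite{Tze07,Tze12} gave lower bounds for the degrees of the factors when $n$ is prime.
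Conjecture \ref{conj: main} was proved for $n=2p$ by Filaseta (see \cite{Hel97}) and for $n=3p$ by Irick \cite{Iri10}, where $p$ is prime.
To our knowledge, the widest results so far are due to Nanninga \cite{Nan12,Nan13}.
They cover $n=2^qm$ with $m$ odd and $1\leq q\leq 5$, and $n=3^qm$ with $\gcd(m,6)=1$ and $1\leq q\leq 4$.

Our first main theorem settles the conjecture for all even indices and all multiples of $3$.
It also settles it for all multiples of $5$.

\begin{thm}\label{thm: irreducibility}
    Let $n\geq 4$, $n\neq 5$, be divisible by $2$, $3$ or $5$.
    Then $E_n$ is irreducible over $\Q$.
\end{thm}

\begin{rem}
    These indices have density $11/15$.
    They include no prime, and we do not prove Mirimanoff's original case.
    Remark \ref{rem: seven} shows where the proof breaks down at the prime $7$.
\end{rem}

For even $n$, the nontrivial factors of $(X+1)^n+X^n-1$ and $(X+1)^n-X^n+1$ are M\"obius transforms of $E_n$, so they are irreducible too.
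The remaining choice of signs, which appears in \cite{Beu97}, gives a different polynomial $F_n$, defined for even $n$ by
\[
    (X+1)^n+X^n+1=(X^2+X+1)^b\,F_n(X).
\]
Our proof applies to half of these.

\begin{thm}\label{thm: companion}
    If $n\geq 6$ and $n\equiv 2 \bmod 4$, then $F_n$ is irreducible over $\Q$.
\end{thm}

Our second main theorem concerns all composite indices.

\begin{thm}\label{thm: large factor}
    Let $p$ be a prime divisor of $n$ with $p<n$.
    Then $E_n$ has an irreducible factor over $\Q$ of degree at least $n/p$.
\end{thm}

In particular, if $\psi(n)\to\infty$, however slowly, then $E_n$ has an irreducible factor of degree at least $n/\psi(n)$ for all $n$ outside a set of density zero.

The proof of Theorem \ref{thm: irreducibility} uses one rational function $W$ for each of the primes $p=2,3,5$, independent of $n$.
It satisfies $|W|>1$ at every complex root of $E_n$.
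It also satisfies $|W|_\ell\geq 1$ at every $\ell$-adic root, apart from one class of conjugate $p$-adic roots and its images under the symmetries of $E_n$.
By the product formula, every irreducible factor must have one of these exceptional roots.
The principle of making every factor claim a share of something that cannot be divided goes back at least to Selmer \cite{Sel56}.
The symmetries of $E_n$, the position of its roots for odd $n$, and the use of its Newton polygons are all familiar from \cite{Mir03,Hel97,Beu97,Iri10,Nan12}.
We prove the facts about them that we need.

\subsection*{Organization of this paper}

Section \ref{sec: preliminaries} collects the symmetries and the Newton polygons (Section \ref{subsec: symmetries}), and then introduces $W$ and estimates it at the finite places (Section \ref{subsec: W}).
Section \ref{sec: distribution} locates the complex roots and estimates $W$ at them.
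Theorems \ref{thm: irreducibility} and \ref{thm: companion} are proved in Section \ref{sec: irreducibility}, and Theorem \ref{thm: large factor} in Section \ref{sec: larger primes}.

\section{Preliminaries}\label{sec: preliminaries}

\subsection{Symmetries and Newton polygons}\label{subsec: symmetries}

We identify a number $\alpha\neq 0,-1$ with the triple
\[
    (x:y:z)=(\alpha:1:-1-\alpha),\qquad x+y+z=0.
\]
The group $S_3$ permutes the coordinates. It thereby acts on $\alpha=x/y$ by M\"obius transformations with rational coefficients.
For example, $(x\,y)$ sends $\alpha$ to $1/\alpha$, and $(y\,z)$ sends $\alpha$ to $-\alpha/(1+\alpha)$.
Set
\[
    e_2=xy+yz+zx,\qquad e_3=xyz,\qquad t=e_2^3/e_3^2,\qquad s_n=x^n+y^n+z^n.
\]
The function $t$ is $S_3$-invariant.
The points with a nontrivial stabilizer have $t=0$ or $t=-27/4$.

The power sum $s_n$ is an integer combination of monomials $e_2^ie_3^j$ with $2i+3j=n$.
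In the notation of \eqref{eq: abk}, each of these monomials is divisible by $e_2^be_3^a$.
At $(x,y,z)=(X,1,-1-X)$ we have $e_2=-(X^2+X+1)$ and $e_3=-X(X+1)$.
This accounts for the trivial factors in Section \ref{sec: intro}, and it gives $\deg F_n=6k$.

We treat three cases in parallel.

\begin{dfn}\label{dfn: cases}
    The letters $H$, $p$ and $G$ denote a polynomial, a prime and a subgroup of $S_3$, in one of the following cases.
    \begin{enumerate}
        \item[(A)] $H=E_n$ with $n\geq 4$ even, $p=2$, and $G=\{1,(x\,y)\}$.
        \item[(B)] $H=E_n$ with $n$ odd, $p$ a prime divisor of $n$ with $p<n$, and $G=S_3$.
        \item[(C)] $H=F_n$ with $n\geq 6$ and $n\equiv 2\bmod 4$, $p=2$, and $G=S_3$.
    \end{enumerate}
    An \textit{orbit} is the set of roots of an irreducible factor of $H$ over $\Q$.
\end{dfn}

The roots of $H$ satisfy $x^n+y^n=z^n$ in case (A), and $s_n=0$ in cases (B) and (C).
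None of them is $0$ or $-1$.
The group $G$ permutes the roots and preserves multiplicities, so it also permutes the orbits.

We fix embeddings of $\overline{\Q}$ into $\C$ and into $\overline{\Q}_\ell$ for every prime $\ell$.
The valuation $v_\ell$ is normalized by $v_\ell(\ell)=1$, and $|\cdot|_\ell=\ell^{-v_\ell(\cdot)}$.
Since $x+y+z=0$, either the three coordinates have the same $\ell$-adic absolute value, or one of them is strictly smaller than the other two, which have the same absolute value.
In the latter case we call that coordinate \textit{small} at $\ell$.
Thus $x$ is small at $\ell$ if and only if $v_\ell(\alpha)>0$.

\begin{lem}\label{lem: Newton}
    We have the following statements.
    \begin{enumerate}
        \item For any prime $\ell$, the roots of $H$ with a given positive $\ell$-adic valuation are simple and conjugate to one another over $\Q_\ell$.
        \item In cases {\rm (A)} and {\rm (B)}, exactly $p-1$ roots of $H$ satisfy $v_p(\alpha)=1/(p-1)$. In case {\rm (C)}, exactly two roots satisfy $v_2(\alpha)=1/2$.
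    \end{enumerate}
\end{lem}

\begin{proof}
    The nonzero roots of the trivial factors are units, so we may work with the undivided polynomials.

    First consider $P_n=\sum_{i=1}^{n-1}\binom{n}{i}X^i$.
    Put $e=v_\ell(n)$, and let $J$ be the largest integer such that $\ell^J$ is a proper divisor of $n$.
    Thus $J=e$, except that $J=e-1$ when $n=\ell^e$.
    The formula
    \[
        \binom{n}{i}=\frac{n}{i}\binom{n-1}{i-1}=\frac{n}{i}\prod_{u=1}^{i-1}\frac{n-u}{u}
    \]
    shows that $v_\ell\binom{n}{i}\geq e-v_\ell(i)$, with equality when $i=\ell^j$ and $0\leq j\leq J$.
    Moreover, $v_\ell\binom{n}{i}\geq e-J$ for all $1\leq i\leq n-1$.
    Hence the part of the Newton polygon with negative slope has the vertices $(\ell^j,e-j)$ for $0\leq j\leq J$.

    Write $\varphi$ for Euler's function.
    It follows that for each $1\leq j\leq J$ there are exactly $\varphi(\ell^j)$ roots of valuation $1/\varphi(\ell^j)$, counted with multiplicity, and that no other nonzero root has positive valuation.
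    A number of valuation $1/\varphi(\ell^j)$ has degree at least $\varphi(\ell^j)$ over $\Q_\ell$.
    So these roots are distinct and conjugate.
    This proves (1), and taking $\ell=p$ and $j=1$ gives (2).

    In case (C), the undivided polynomial is $2+nX+\binom{n}{2}X^2+\cdots$, where $n$ is even and $\binom{n}{2}$ is odd.
    It has no root of positive valuation if $\ell$ is odd.
    If $\ell=2$, it has exactly two, both of valuation $1/2$, and we conclude in the same way.
\end{proof}

\begin{dfn}
    The roots in Lemma \ref{lem: Newton} (2) are called \textit{special}.
    By Lemma \ref{lem: Newton} (1), they lie in a single orbit $O_0$, which consists of simple roots of $H$.
\end{dfn}

\subsection{The auxiliary function}\label{subsec: W}

\begin{dfn}
    In case (A) we set
    \[
        W=\frac{(z^2-x^2)(z^2-y^2)}{x^2y^2}.
    \]
    In cases (B) and (C) we set
    \[
        W=W_p=\frac{(x^p+y^p)(y^p+z^p)(z^p+x^p)}{(xyz)^p}.
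    \]
    In each case $W$ is a $G$-invariant rational function of $\alpha$ with rational coefficients.
\end{dfn}

In case (A), the relation $z=-x-y$ gives
\begin{equation}\label{eq: W even}
    W=\frac{(2x+y)(x+2y)}{xy}=1+2w,\qquad\text{where}\quad w=\frac{(1+\alpha)^2}{\alpha}.
\end{equation}
In the other cases we have $W_p=s_ps_{-p}-1$.
Newton's identities give
\begin{align*}
    s_2&=-2e_2, & s_3&=3e_3, & s_5&=-5e_2e_3,\\
    s_{-2}&=\frac{e_2^2}{e_3^2}, & s_{-3}&=\frac{e_2^3}{e_3^3}+\frac{3}{e_3}, & s_{-5}&=\frac{e_2^5}{e_3^5}+\frac{5e_2^2}{e_3^3},
\end{align*}
and therefore
\begin{equation}\label{eq: W in t}
    W_2=-(1+2t),\qquad W_3=8+3t,\qquad W_5=-(1+25t+5t^2).
\end{equation}

\begin{prop}\label{prop: finite places}
    Let $\alpha$ be a root of $H$ and let $\ell$ be a prime.
    If $|W(\alpha)|_\ell<1$, then $\ell=p$ and $\gamma\alpha$ is special for some $\gamma\in G$.
\end{prop}

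\begin{proof}
    Scale the triple so that $\max\{|x|_\ell,|y|_\ell,|z|_\ell\}=1$.

    Suppose first that all three coordinates are units.
    In case (A), the number $z^2-y^2$ divides $z^n-y^n=x^n$, so it is a unit, and so is $z^2-x^2$ by symmetry.
    In cases (B) and (C) the quotient $n/p$ is odd.
    Hence $x^p+y^p$ divides $x^n+y^n=-z^n$ and is a unit, and so are the other two factors in the numerator of $W$.
    Thus $|W(\alpha)|_\ell=1$.
    In case (A) we also have $|W(\alpha)|_\ell=1$ when $z$ is small.

    After applying an element of $G$, we may therefore assume that $x$ is small.
    We take $(x,y,z)=(\alpha,1,-1-\alpha)$ with $|\alpha|_\ell<1$.
    In cases (A) and (B) we get
    \[
        |W(\alpha)|_\ell=\frac{|(1+\alpha)^p-1|_\ell}{|\alpha|_\ell^p}.
    \]
    Since $p$ divides $\binom{p}{i}$ for $0<i<p$, we can write
    \begin{equation}\label{eq: binomial}
        (1+\alpha)^p-1=\alpha^p+p\alpha u,\qquad u\in 1+\alpha\Z[\alpha].
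    \end{equation}
    Here $u$ is an $\ell$-adic unit.
    By the ultrametric inequality, $|W(\alpha)|_\ell<1$ forces $|\alpha|_\ell^p=|p\alpha|_\ell$.
    As $|\alpha|_\ell<1$, this means that $\ell=p$ and $v_p(\alpha)=1/(p-1)$.

    In case (C) we get $|W(\alpha)|_\ell=|\alpha^2+2(1+\alpha)|_\ell/|\alpha|_\ell^2$.
    If this is less than $1$, then $|\alpha|_\ell^2=|2|_\ell$, so $\ell=2$ and $v_2(\alpha)=1/2$.
\end{proof}

\section{Distribution of the complex roots}\label{sec: distribution}

In this section we show that $|W|>1$ at all complex roots of $H$ when $p\leq 5$.
We start with the symmetric cases, where the roots lie exactly on three arcs.

\begin{lem}\label{lem: arcs}
    Suppose that we are in case {\rm (B)} or {\rm (C)}.
    For each integer $j$ with $n/3\leq j\leq n/2-1$, there is an angle
    \[
        \theta_j\in\Bigl(\frac{j\pi}{n},\frac{(j+1)\pi}{n}\Bigr)
    \]
    such that the roots of $H$ are exactly the permutations of the triples
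    \[
        (e^{i\theta_j}:e^{-i\theta_j}:-r_j),\qquad r_j=2\cos\theta_j\in(0,1).
    \]
    The group $S_3$ acts freely on the roots, and $t>0$ at each of them.
\end{lem}

\begin{proof}
    At the triple $(e^{i\theta},e^{-i\theta},-2\cos\theta)$ we have
    \[
        s_n=2\cos n\theta+(-2\cos\theta)^n.
    \]
    If $\theta=j\pi/n$ lies in $[\pi/3,\pi/2]$, then $|2\cos\theta|\leq 1$, so $s_n$ has the sign $(-1)^j$.
    Hence $s_n$ has a zero $\theta_j$ in each of the stated intervals.
    The number of these intervals is
    \[
        \lfloor n/2\rfloor-\lceil n/3\rceil=(a+b+3k)-(a+b+2k)=k.
    \]

    At $\theta_j$ we have $e_2=1-r_j^2$ and $e_3=-r_j$, so $t=(1-r_j^2)^3/r_j^2$.
    These $k$ values of $t$ are positive and distinct.
    The permutations of the $k$ triples therefore give $6k$ distinct zeros of $s_n$, none of which is a zero of $e_2e_3$.
    Since $\deg H=6k$, they are all the roots of $H$.
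\end{proof}

In case (A), it is enough to find one region that contains no roots.

\begin{lem}\label{lem: even disc}
    Let $n$ be even and let $\alpha\in\C$ be a root of $E_n$.
    Then $w=(1+\alpha)^2/\alpha$ satisfies $|1+2w|>1$.
\end{lem}

\begin{proof}
    Write $n=2m$ and $\alpha=-e^{\sigma+i\tau}$ with $\sigma,\tau$ real and $|\tau|\leq\pi$.
    Then $w=2-2\cosh(\sigma+i\tau)$.
    Dividing $(1+\alpha)^n=\alpha^n+1$ by $\alpha^m$ gives $w^m=\alpha^m+\alpha^{-m}$, and hence
    \begin{equation}\label{eq: cosh}
        |w|^{2m}=2\cosh 2m\sigma+2\cos 2m\tau\geq 4+4m^2(\sigma^2-\tau^2).
    \end{equation}

    Suppose that $|1+2w|\leq 1$.
    Then $|w|\leq 1$ and $\operatorname{Re}w\leq 0$.
    The second inequality says that $\cosh\sigma\cos\tau\geq 1$, so $|\tau|<\pi/2$.
    In this range we have $\cosh\tau\cos\tau\leq 1$, because the logarithmic derivative $\tanh\tau-\tan\tau$ is negative on $(0,\pi/2)$.
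    Thus $\cosh\tau\leq\cosh\sigma$, that is, $|\tau|\leq|\sigma|$.
    Now \eqref{eq: cosh} gives $|w|^{2m}\geq 4$, which contradicts $|w|\leq 1$.
\end{proof}

Combining these two lemmas with \eqref{eq: W even} and \eqref{eq: W in t}, we obtain the following estimate.

\begin{prop}\label{prop: infinite place}
    If $p\leq 5$, then $|W(\alpha)|>1$ for every complex root $\alpha$ of $H$.
\end{prop}

\section{Irreducibility for indices divisible by $2$, $3$ or $5$}\label{sec: irreducibility}

We keep the notation of Definition \ref{dfn: cases}.
The two estimates for $W$ determine the orbits up to symmetry.

\begin{prop}\label{prop: translates}
    If $p\leq 5$, then every orbit is of the form $\gamma O_0$ with $\gamma\in G$.
\end{prop}

\begin{proof}
    Let $O$ be an orbit and put $N=\prod_{\alpha\in O}W(\alpha)$.
    This is a rational number, and $|N|>1$ by Proposition \ref{prop: infinite place}.
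    Hence some prime $\ell$ divides the numerator of $N$, and some $\alpha\in O$ satisfies $|W(\alpha)|_\ell<1$.
    By Proposition \ref{prop: finite places}, there is $\gamma\in G$ such that $\gamma\alpha$ is special.
    Then $\gamma O=O_0$.
\end{proof}

It remains to show that these translates coincide.
The next lemma holds for every $p$, and we use it again in Section \ref{sec: larger primes}.

\begin{lem}\label{lem: stable}
    In cases {\rm (B)} and {\rm (C)}, every orbit is stable under $S_3$.
\end{lem}

\begin{proof}
    Let $O$ be an orbit and let $\Gamma\subset S_3$ be its stabilizer.
    If some complex root $\alpha\in O$ has $|x|=|y|$, then $1/\alpha=\overline{\alpha}\in O$, so $(x\,y)\in\Gamma$.
    The same holds for the other two pairs of coordinates.
    By Lemma \ref{lem: arcs}, every complex root has two coordinates of equal absolute value and a third of strictly smaller absolute value.
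    Hence $\Gamma$ contains a transposition.

    Suppose that $\Gamma\neq S_3$.
    After replacing $O$ by a translate, we may assume that $\Gamma=\{1,(y\,z)\}$.
    Then every complex root in $O$ has $|x|<|y|=|z|$.
    The product of $x^2/(yz)$ over $O$ is therefore a nonzero rational number of absolute value less than $1$.
    So there are a prime $\ell$ and a root in $O$ at which $|x^2/(yz)|_\ell>1$.
    At this root, $y$ or $z$ is small at $\ell$.
    Since $(y\,z)\in\Gamma$, we may assume that $y$ is small.

    The orbit $O'=(x\,y)O$ then contains a root $\beta$ with $v_\ell(\beta)>0$.
    The root $(y\,z)\beta=-\beta/(1+\beta)$ has the same valuation, so it is conjugate to $\beta$ by Lemma \ref{lem: Newton} (1).
    Thus $(y\,z)$ stabilizes $O'$.
    It follows that $(x\,z)=(x\,y)(y\,z)(x\,y)$ stabilizes $O$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: irreducibility} and \ref{thm: companion}]
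    In Theorem \ref{thm: irreducibility} for odd $n$, we are in case (B) with $p=3$ or $p=5$.
    In Theorem \ref{thm: companion}, we are in case (C).
    In both situations, Proposition \ref{prop: translates} and Lemma \ref{lem: stable} show that $O_0$ is the only orbit.
    Its elements are simple roots, so $H$ is irreducible.

    Now let $n\geq 4$ be even, so that we are in case (A).
    Let $g\in\Q[X]$ be an irreducible polynomial with the set of roots $O_0$, and put $d=\deg g$.
    By Proposition \ref{prop: translates}, the only orbits are $O_0$ and $(x\,y)O_0$, and both consist of simple roots.
    If they were distinct, we would have
    \[
        E_n(X)=c\,g(X)\,X^dg(1/X)
    \]
    for some $c\in\Q^\times$.
    Since $E_n(1)=2^n-2$ and $E_n(-1)=2$, this would give
    \[
        2^{n-1}-1=\frac{E_n(1)}{E_n(-1)}=\pm\Bigl(\frac{g(1)}{g(-1)}\Bigr)^2.
    \]
    The left side is a positive integer congruent to $3$ modulo $4$, so this is impossible.
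    Hence $O_0$ is the only orbit, and $E_n$ is irreducible.
\end{proof}

\begin{ex}
    Let $n=15$ and $p=5$.
    We have $s_{15}=e_3^5(15t^2-50t+3)$, and the product of $W_5$ over the two roots $t$ of this quadratic is $5^5/9$.
    One root has $v_5(t)=0$ and $v_5(W_5)=0$.
    The other has $v_5(t)=-1$ and comes from the special roots of $E_{15}$. It carries the whole numerator $5^5$.
\end{ex}

\section{Larger prime divisors}\label{sec: larger primes}

For $p\geq 7$ we no longer have Proposition \ref{prop: infinite place}.
However, the special roots are still extremely close, $p$-adically, to the numbers $\zeta-1$ with $\zeta$ a primitive $p$-th root of unity.
This forces $O_0$ to be large.
We write $\Phi_p$ for the $p$-th cyclotomic polynomial.

\begin{lem}\label{lem: resultant}
    In case {\rm (B)}, the cardinality $d$ of $O_0$ satisfies
    \[
        n\log p-2(p-1)\log n\leq d\log p+\frac{(p-1)d}{3}\log\frac{en}{d}.
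    \]
\end{lem}

\begin{proof}
    Let $g\in\Z[X]$ be the primitive irreducible polynomial with the set of roots $O_0$, and let $c$ be its leading coefficient.
    By Gauss's lemma, $c$ divides $n$.
    Consider the resultant
    \[
        R=c^{p-1}\prod_{\alpha\in O_0}\Phi_p(1+\alpha)\in\Z.
    \]
    Every root satisfies $(1+\alpha)^n-1=\alpha^n\neq 0$, so $R\neq 0$.
    We estimate $R$ from both sides.

    Let $\alpha$ be special.
    By \eqref{eq: binomial}, the valuation of $(1+\alpha)^p-1$ exceeds $1/(p-1)$.
    The $p$-adic logarithm therefore gives
    \[
        \frac{n}{p-1}=v_p\bigl((1+\alpha)^n-1\bigr)=v_p\bigl((1+\alpha)^p-1\bigr)+v_p(n/p).
    \]
    Hence $v_p(\Phi_p(1+\alpha))=(n-1)/(p-1)-v_p(n/p)$.
    For the other roots we use $|\Phi_p(1+\alpha)|_p\leq\max\{1,|\alpha|_p\}^{p-1}$.
    Since $g$ is primitive, we have $|c|_p\prod_{\alpha\in O_0}\max\{1,|\alpha|_p\}=1$.
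    As there are $p-1$ special roots, we obtain $v_p(R)\geq n-1-(p-1)v_p(n/p)$.
    Thus
    \begin{equation}\label{eq: lower}
        \log|R|\geq(n-1)\log p-(p-1)\log(n/p)\geq n\log p-(p-1)\log n.
    \end{equation}

    By Lemmas \ref{lem: arcs} and \ref{lem: stable}, the set $O_0$ consists of the permutations of $\kappa=d/6$ of the triples in Lemma \ref{lem: arcs}.
    Let $I$ be the set of their indices $j$.
    On the six permutations of the $j$-th triple, $|1+\alpha|=|z/y|$ takes each of the values $1$, $r_j$ and $1/r_j$ twice.
    Using $|\Phi_p(1+\alpha)|\leq p\max\{1,|1+\alpha|\}^{p-1}$, we get
    \begin{equation}\label{eq: upper}
        \log|R|\leq(p-1)\log n+d\log p+2(p-1)\sum_{j\in I}\log\frac{1}{r_j}.
    \end{equation}

    Write $j=(n-1)/2-i$, where $i\geq 1$.
    Then $(2i-1)\pi/(2n)<\pi/2-\theta_j<\pi/6$.
    Since $\sin u\geq 3u/\pi$ on $[0,\pi/6]$, it follows that $r_j\geq 3(2i-1)/n$.
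    By the concavity of the logarithm,
    \[
        \sum_{i=1}^{\kappa}\log(2i-1)\geq\frac12\int_0^{2\kappa}\log u\,du=\kappa\log\frac{2\kappa}{e}.
    \]
    Therefore $\sum_{j\in I}\log(1/r_j)\leq\kappa\log(en/d)$.
    Substituting this into \eqref{eq: upper} and comparing with \eqref{eq: lower} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: large factor}]
    If $n$ is divisible by $2$, $3$ or $5$, then $E_n$ is irreducible by Theorem \ref{thm: irreducibility}, and $\deg E_n\geq n/2\geq n/p$.
    So we may assume that we are in case (B) with $p\geq 7$.
    Let $d$ be the cardinality of $O_0$, and suppose that $d<n/p$.

    The orbit $O_0$ contains $p-1$ roots at which $x$ is small at $p$.
    By Lemma \ref{lem: stable}, the same is true for $y$ and for $z$.
    Hence $d\geq 3(p-1)$, and so $n>3p(p-1)$.
    The function $u/\log u$ is increasing for $u\geq e$, and $3p(p-1)<p^3$. Thus
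    \begin{equation}\label{eq: n large}
        \frac{n}{\log n}>\frac{3p(p-1)}{3\log p}\geq\frac{7(p-1)}{\log p}.
    \end{equation}

    On the other hand, the right side of the inequality in Lemma \ref{lem: resultant} is increasing in $d$ for $0<d\leq n$.
    Its value at $d=n/p$ is at most
    \[
        n\Bigl(\frac{\log p}{p}+\frac{1+\log p}{3}\Bigr)
        \leq\Bigl(\frac17+\frac13+\frac{1}{3\log 7}\Bigr)n\log p
        <\frac23\,n\log p.
    \]
    The lemma therefore gives $n\log p<6(p-1)\log n$, which contradicts \eqref{eq: n large}.
\end{proof}

\begin{rem}\label{rem: seven}
    For $p=7$ we have
    \[
        W_7=7t^3+49t^2+49t-1,
    \]
    which has a positive zero near $t=0.02$.
    By Lemma \ref{lem: arcs}, the values of $t$ at the roots of $E_n$ become dense in $(0,\infty)$ as $n$ grows through odd values.
    So the conclusion of Proposition \ref{prop: infinite place} is false for all large odd multiples of $7$.
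    In general, $W_p$ has a zero on the arcs of Lemma \ref{lem: arcs} as soon as $|1-\zeta|<1$ for some primitive $p$-th root of unity $\zeta$, and this happens for every $p\geq 7$.
\end{rem}

\begin{thebibliography}{Nan13}

\bibitem[Beu97]{Beu97}
F.~Beukers, \textit{On a sequence of polynomials}, J. Pure Appl. Algebra \textbf{117/118} (1997), 97--103.

\bibitem[CL39]{CL39}
A.~Cauchy and J.~Liouville, \textit{Rapport sur un m\'emoire de M.~Lam\'e relatif au dernier th\'eor\`eme de Fermat}, C. R. Acad. Sci. Paris \textbf{9} (1839), 359--363.

\bibitem[Hel97]{Hel97}
C.~Helou, \textit{Cauchy--Mirimanoff polynomials}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{19} (1997), 51--57.

\bibitem[Iri10]{Iri10}
B.~C.~Irick, \textit{On the irreducibility of the Cauchy--Mirimanoff polynomials}, Ph.D. thesis, University of Tennessee, 2010.

\bibitem[Mir03]{Mir03}
D.~Mirimanoff, \textit{Sur l'\'equation $(x+1)^l-x^l-1=0$}, Nouv. Ann. Math. (4) \textbf{3} (1903), 385--397.

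\bibitem[Nan12]{Nan12}
P.~M.~Nanninga, \textit{Cauchy--Mirimanoff and related polynomials}, J. Aust. Math. Soc. \textbf{92} (2012), 269--280.

\bibitem[Nan13]{Nan13}
P.~M.~Nanninga, Ph.D. thesis, Australian National University, 2013.

\bibitem[Sel56]{Sel56}
E.~S.~Selmer, \textit{On the irreducibility of certain trinomials}, Math. Scand. \textbf{4} (1956), 287--302.

\bibitem[Tze07]{Tze07}
P.~Tzermias, \textit{On Cauchy--Liouville--Mirimanoff polynomials}, Canad. Math. Bull. \textbf{50} (2007), 313--320.

\bibitem[Tze12]{Tze12}
P.~Tzermias, \textit{On Cauchy--Liouville--Mirimanoff polynomials II}, Funct. Approx. Comment. Math. \textbf{46} (2012), 15--25.

\end{thebibliography}

\end{document}
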